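\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Linear surjections preserve zero-dimensionality]
{A short proof that linear surjections of $C_p$-spaces preserve zero-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eysen and Valov proved that if $X$ and $Y$ are Tychonoff spaces, $\dim X=0$,
and $C_p(Y)$ is a continuous linear image of $C_p(X)$, then $\dim Y=0$. We give
a short elementary proof. It rests on the countable sum theorem and on the fact
that a nonzero polynomial has finitely many roots. The same scheme proves their
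companion theorem on $c$-good uniformly continuous surjections, under a weaker
hypothesis. This answers the zero-dimensional case of a question of G\'orak,
Krupski and Marciszewski.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are nonempty Tychonoff spaces, and $\dim$ is the
covering dimension defined by finite cozero covers. We write $C(X)$ for the
continuous real functions on $X$, $C^*(X)$ for the bounded ones, and $D(X)$ for
either of the two. The choices of $D(X)$ and $D(Y)$ are independent. The
subscript $p$ indicates the topology of pointwise convergence, and $\|\cdot\|$
is the supremum norm.

\begin{theorem}\label{A}
Let $T\colon D_p(X)\to D_p(Y)$ be a continuous linear surjection. If
$\dim X=0$, then $\dim Y=0$.
\end{theorem}

\subsection*{Previous results}
Pestov \cite{P} showed that $\dim X=\dim Y$ if $C_p(X)$ and $C_p(Y)$ are
linearly homeomorphic, and Gul'ko \cite{Gu} extended this to uniform
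homeomorphisms. Linear surjections can raise dimension \cite{LLP,LMP}, but
dimension zero is an exception. Theorem~\ref{A} was proved for metrizable
compacta by Leiderman, Levin and Pestov \cite{LLP}, and for all compacta by
Kawamura and Leiderman \cite{KL}, who asked about Tychonoff spaces. Eysen and
Valov answered their question \cite[Theorem 1.4]{EV} and also treated
surjections $C_p^*(X)\to C_p^*(Y)$. The formulation with all four cases is due
to Valov \cite[Theorem 1.3]{V}.

The proofs in \cite{EV,V} are the only ones we know for arbitrary Tychonoff
spaces. They build metrizable compactifications from $QS$-algebras, the
Marde\v si\'c factorization theorem and inverse limits. They then develop
supports for $[-\infty,\infty]$-valued functionals at points of the remainder,
and apply a dimension theorem for perfect maps to support maps with values in
hyperspaces. The related results in \cite{ELV,LV} assume that $X$ is metrizable
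and $Y$ is perfectly normal.

Eysen and Valov also proved a nonlinear version \cite[Theorem 1.1]{EV}. There
$T$ is a uniformly continuous surjection that is \emph{$c$-good} for some
$c>0$: every bounded $g$ has a preimage $f$ with $\|f\|\le c\|g\|$. For compact
metrizable $X$ this is due to G\'orak, Krupski and Marciszewski
\cite[Theorem 4.2]{GKM}, who asked whether $c$-goodness can be omitted in that
case \cite[Question 4.1]{GKM}. For metrizable spaces it suffices that $T$ be
\emph{inversely bounded}, meaning that norm bounded sequences lift to norm
bounded sequences \cite{ELV}. It is suggested in \cite{EV} that this should
suffice in general.

\subsection*{What is new}
Our main contribution is the proof of Theorem~\ref{A} in
Sections~\ref{prelim} and~\ref{linear}. It uses none of the machinery listed
above, and it writes down the required clopen sets explicitly. The idea is as
follows. Suppose that $Tf(z)$ depends on the values of $f$ at $n$ points, and
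let $g\in D(Y)$. Some nontrivial linear combination of preimages of
$1,g,\dots,g^n$ vanishes at those points, and its image is a polynomial in $g$.
This polynomial in $g$ is small on a clopen neighbourhood of $z$ in a suitable
closed piece of $Y$. So $g$ omits values there, and omitted values yield small
clopen sets.

In Section~\ref{uniform} the same three steps give the following statement,
which to our knowledge is new.

\begin{theorem}\label{B}
Let $T\colon C_p^*(X)\to C_p(Y)$ be a uniformly continuous map whose range
contains $C^*(Y)$. If $\dim X=0$, then $\dim Y=0$.
\end{theorem}

Restricting a map to $C^*(X)$, we obtain at once:

\begin{corollary}
Let $T\colon D_p(X)\to D_p(Y)$ be a uniformly continuous surjection, and let
$\dim X=0$. Then $\dim Y=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $T$ is $c$-good for some $c>0$, or merely inversely bounded;
\item[(ii)] $D(X)=C^*(X)$, which holds in particular when $X$ is compact.
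\end{enumerate}
\end{corollary}

Case (i) contains \cite[Theorem 1.1]{EV} and confirms the suggestion made
there. Case (ii) answers the zero-dimensional part of \cite[Question 4.1]{GKM}.
We do not treat the infinite-dimensional properties studied in \cite{EV,GKM}.

\subsection*{Borrowed ideas}
Passing to countable families of functions, cutting $Y$ into pieces on which
supports vary continuously, and finishing with the sum theorem is the classical
strategy \cite{P,Gu,LLP}, also followed in \cite{EV}. Our polynomial argument is
a local form of the known fact that at most $n$ points of $Y$ are supported in a
given $n$-point set (see \cite[Claim 16]{EV}). In Section~\ref{uniform}, the two
thresholds $\eta$ and $2\eta$ adapt a device of Gul'ko \cite{Gu}, and the
pigeonhole argument on bounded preimages comes from \cite{GKM}. The Baire
argument is the usual first step of the open mapping theorem.

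\section{Preliminaries}\label{prelim}

We quote only two textbook facts from dimension theory. A set \emph{separates}
two sets if it contains the first and misses the second.
\begin{enumerate}
\item[(D1)] A nonempty Tychonoff space has $\dim=0$ if and only if any two
disjoint zero-sets are separated by a clopen set \cite[Theorem 6.2.4]{E1}.
\item[(D2)] Suppose a separable metrizable space is a countable union of closed
subspaces, each with a base of relatively clopen sets. Then any two disjoint
closed sets in it are separated by a clopen set
\cite[Theorems 1.3.1 and 1.2.6]{E2}.
\end{enumerate}

A Boolean algebra $\B$ of clopen subsets of $X$ is a base for a coarser topology
on $X$. Call a function \emph{$\B$-continuous} if it is continuous in that
topology. Since $\B$ is closed under finite unions, a $\B$-continuous function
with $|f|<\delta$ on a finite set $K$ satisfies $|f|<\delta$ on some $V\in\B$
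containing $K$.

\begin{lemma}\label{algebra}
Let $\dim X=0$ and let $A\subset C(X)$ be countable. Every countable family of
clopen subsets of $X$ lies in a countable algebra $\B$ of clopen sets for which
all $f\in A$ are $\B$-continuous.
\end{lemma}

\begin{proof}
For $f\in A$ and rationals $r<s$, use (D1) to choose a clopen set $U$ with
$\{f\le r\}\subset U\subset\{f<s\}$. Every set $\{f<a\}$ is a union of such
sets, and every set $\{f>a\}$ is a union of complements of such sets. Let $\B$
be generated by these sets and the given family.
\end{proof}

For a countable set $G\subset C(Y)$, let $Y_G$ be $Y$ with the coarsest topology
in which all $g\in G$ are continuous. Identifying the points that $G$ does not
separate turns $Y_G$ into a subspace of $\R^G$ with the same lattice of open
sets. Hence (D2) applies to $Y_G$, and open subsets of $Y_G$ are $F_\sigma$.

Call a subspace $F\subset Y_G$ \emph{thin} if for every $z\in F$, every $g\in G$
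and every nonempty open interval $J$, there is a relatively clopen set
$W\subset F$ with $z\in W$ and $J\not\subset g(W)$.

\begin{lemma}\label{criterion}
Suppose every $g_0\in C^*(Y)$ belongs to a countable set $G\subset C(Y)$ such
that $Y_G$ is a countable union of thin $F_\sigma$ sets. Then $\dim Y=0$.
\end{lemma}

\begin{proof}
Let $F\subset Y_G$ be thin, $z\in F$, $g\in G$ and $a<g(z)<b$. Apply the
definition twice and intersect. This gives a clopen neighbourhood $W$ of $z$ in
$F$ on which $g$ omits some $s\in(a,g(z))$ and some $t\in(g(z),b)$. Then
$W\cap\{s<g<t\}=W\cap\{s\le g\le t\}$ is a clopen neighbourhood of $z$ in $F$
contained in $\{a<g<b\}$. The sets $\{a<g<b\}$ form a subbase of $Y_G$, so $F$
and all its subspaces have bases of relatively clopen sets.

Given two disjoint zero-sets of $Y$, take $g_0\in C^*(Y)$ equal to $0$ on the
first and $1$ on the second, and take $G\ni g_0$ as in the hypothesis. By (D2),
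some clopen subset of $Y_G$ separates $\{g_0=0\}$ and $\{g_0=1\}$. It is also
clopen in $Y$, so $\dim Y=0$ by (D1).
\end{proof}

\section{Proof of Theorem \ref{A}}\label{linear}

Fix $g_0\in C^*(Y)$. We verify the hypothesis of Lemma~\ref{criterion}. For a
clopen set $U\subset X$ with indicator function $1_U$, put
$\mu_y(U)=(T1_U)(y)$.

\step{Step 1: countable data.}
There are a countable set $G\subset D(Y)$ containing $g_0$ and a countable
algebra $\B$ of clopen subsets of $X$ such that
\begin{enumerate}
\item[(A1)] each power $g^j$ ($g\in G$, $j\ge0$) has a $\B$-continuous preimage
under $T$;
\item[(A2)] $T1_U\in G$ for every $U\in\B$.
\end{enumerate}
Indeed, start with $G=\{g_0\}$ and $\B=\{\emptyset,X\}$. Choose a preimage of
each power of each member of $G$, enlarge $\B$ by Lemma~\ref{algebra} to make
these preimages $\B$-continuous, and add all $T1_U$ with $U\in\B$ to $G$. Repeat
this $\omega$ times and take unions. By (A2), the function $y\mapsto\mu_y(U)$ is
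continuous on $Y_G$ for each $U\in\B$.

\step{Step 2: the pieces.}
Let $E$ be the linear space of $\B$-continuous members of $D(X)$, and let
$y\in Y$. The functional $f\mapsto Tf(y)$ is bounded on a basic neighbourhood of
$0$, so it annihilates all functions vanishing on a certain finite set.
Therefore
\begin{equation}\label{rep}
Tf(y)=\sum_{x\in S(y)}a_{y,x}\,f(x)\qquad\text{for all } f\in E,
\end{equation}
with $S(y)\subset X$ finite. Fix such a representation with $|S(y)|$ least
possible. Then all $a_{y,x}$ are nonzero. Also, $\B$ separates the points of
$S(y)$, since otherwise two terms could be merged. Finally,
$S(y)\ne\emptyset$, because $1\in T(E)$ by (A1).

For a finite partition $P\subset\B$ of $X$ and an integer $k\ge1$, let $F(P,k)$
be the set of all $y$ such that each $U\in P$ contains exactly one point $x$ of
$S(y)$, and this point satisfies $1/k\le|a_{y,x}|\le k$. These countably many
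sets cover $Y$. By \eqref{rep}, we have $y\in F(P,k)$ if and only if, for every
$U\in P$,
\[
1/k\le|\mu_y(U)|\le k,\qquad
\mu_y(V)\,\mu_y(V')=0\ \text{ for all disjoint $V,V'\in\B$ contained in $U$.}
\]
(The second condition says that $U$ contains at most one point of $S(y)$.) Hence
$F(P,k)$ is closed in $Y_G$.

\step{Step 3: each piece $F=F(P,k)$ is thin.}
Let $z\in F$ and $g\in G$, let $J$ be a nonempty open interval, and put
$n=|P|$. By (A1) there are $f_0,\dots,f_n\in E$ with $Tf_j=g^j$. Since
$|S(z)|=n$, some combination $f=\sum_{j=0}^n c_jf_j$, with the $c_j$ not all
zero, vanishes on $S(z)$. Then $Tf=p\circ g$, where $p(t)=\sum_j c_jt^j$ is a
nonzero polynomial. Pick $t\in J$ with $p(t)\ne0$, and rescale the $c_j$ so that
$|p(t)|>nk$.

Choose $V\in\B$ with $S(z)\subset V\subset\{|f|<1\}$, and put
$W=\{y\in F: S(y)\subset V\}$. Then $z\in W$. The set $W$ is clopen in $F$,
because
\[
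W=\bigcap_{U\in P}\{y\in F:\mu_y(U\setminus V)=0\}
 =\bigcap_{U\in P}\{y\in F:\mu_y(U\cap V)\ne0\}.
\]
For $y\in W$, formula \eqref{rep} gives $|p(g(y))|=|Tf(y)|\le nk<|p(t)|$. Hence
$t\notin g(W)$. So $F$ is thin, and $\dim Y=0$ by Lemma~\ref{criterion}. \qed

\section{Proof of Theorem \ref{B}}\label{uniform}

Write $d_y(f,f')=|Tf(y)-Tf'(y)|$. Uniform continuity means that for every
$y\in Y$ and $\varepsilon>0$ there are a finite set $K\subset X$ and $\delta>0$
such that $d_y(f,f')\le\varepsilon$ whenever $|f-f'|<\delta$ on $K$. For a
clopen set $U\subset X$, let $[f,U,f']$ be the function equal to $f$ on $U$ and
to $f'$ off $U$.

We first normalize $T$. The Banach space $C^*(Y)$ is the union of the sets
$C^*(Y)\cap\{Tf:\|f\|\le m\}$, $m=1,2,\dots$. By the Baire category theorem, the
norm closure of one of them contains a closed ball, say with centre $h$ and
radius $r>0$. Replacing $T$ by the uniformly continuous map
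$f\mapsto\frac5r\,(T(mf)-h)$, we may assume that
\begin{equation}\label{norm}
\text{for each continuous $u\colon Y\to[0,5]$ there is $f$ with $\|f\|\le1$ and
$\|Tf-u\|\le1$.}
\end{equation}
For rationals $s<t$, fix a continuous function $\phi_{s,t}\colon\R\to[0,5]$
equal to $0$ on $(-\infty,s]$ and to $5$ on $[t,\infty)$. Fix $g_0\in C^*(Y)$.
Again we verify the hypothesis of Lemma~\ref{criterion}.

\step{Step 1: countable data.}
There are a countable set $G\subset C(Y)$ containing $g_0$, a countable subset
$A$ of the closed unit ball of $C^*(X)$, and a countable algebra $\B$ of clopen
subsets of $X$ such that
\begin{enumerate}
\item[(B1)] for $g\in G$ and rationals $s<t$, some $f\in A$ has
$\|Tf-\phi_{s,t}\circ g\|\le1$;
\item[(B2)] every $f\in A$ is $\B$-continuous and has $Tf\in G$;
\item[(B3)] $[f,U,f']\in A$ for all $f,f'\in A$ and $U\in\B$.
\end{enumerate}
Indeed, by \eqref{norm} and Lemma~\ref{algebra}, each requirement can be met for
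countably many given objects by adding countably many new ones. Repeat this
$\omega$ times and take unions.

\step{Step 2: the pieces.}
For $y\in Y$ and $U\in\B$, the role of $|\mu_y(U)|$ is now played by
\[
\nu_y(U)=\sup\{d_y(f,f'): f,f'\in A,\ f=f'\text{ off }U\}\in[0,\infty].
\]
By (B2), the sets $\{y:\nu_y(U)\le\eta\}$ are closed in $Y_G$. We have
$\nu_y(U\cup V)\le\nu_y(U)+\nu_y(V)$: if $f=f'$ off $U\cup V$, then
$[f',U,f]\in A$ agrees with $f$ off $U$ and with $f'$ off $V$. By uniform
continuity, for each $y$ and $\eta>0$ there is a finite set
$L(y,\eta)\subset X$ such that
\begin{equation}\label{small}
\nu_y(U)\le\eta\quad\text{whenever $U\in\B$ misses $L(y,\eta)$.}
\end{equation}

For a finite family $P\subset\B$ and rationals $\delta,\eta>0$ with
$|P|\eta\le1$, let $F(P,\delta,\eta)$ be the set of all $y$ such that
\begin{enumerate}
\item[(a)] $d_y(f,f')\le1$ whenever $f,f'\in A$ and $|f-f'|<\delta$ on
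$\bigcup P$;
\item[(b)] $\min\{\nu_y(U\cap V),\,\nu_y(U\setminus V)\}\le\eta$ for all
$U\in P$ and $V\in\B$;
\item[(c)] $\nu_y(U)>2\eta$ for all $U\in P$.
\end{enumerate}
Conditions (a) and (b) define closed subsets of $Y_G$, and (c) defines an open
one. So these countably many sets are $F_\sigma$ in $Y_G$.

To see that they cover $Y$, fix $y$. Take a rational $\delta>0$ and a finite set
$K$ such that $d_y(f,f')\le1$ whenever $f,f'\in A$ and $|f-f'|<\delta$ on $K$.
Keeping $\delta$ fixed, take $K$ minimal under inclusion. For each $x\in K$ there
are then $f,f'\in A$ with $|f-f'|<\delta$ on $K\setminus\{x\}$ and
$\varepsilon_x:=d_y(f,f')-1>0$. If $x\in U\in\B$, then $f''=[f,U,f']$ satisfies
$|f-f''|<\delta$ on all of $K$, and so
\[
\nu_y(U)\ge d_y(f'',f')\ge d_y(f,f')-d_y(f,f'')\ge\varepsilon_x .
\]
Choose a rational $\eta>0$ with $|K|\eta\le1$ and $2\eta<\varepsilon_x$ for all
$x\in K$. For each $x\in K$, choose $U_x\in\B$ containing $x$ and as few points
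of $L(y,\eta)$ as possible. Put $P=\{U_x:x\in K\}$. Then (a) and (c) hold. For
$V\in\B$, whichever of $U_x\cap V$ and $U_x\setminus V$ contains $x$ must contain
all of $U_x\cap L(y,\eta)$. The other one misses $L(y,\eta)$, so \eqref{small}
gives (b). Thus $y\in F(P,\delta,\eta)$.

\step{Step 3: each piece $F=F(P,\delta,\eta)$ is thin.}
Let $z\in F$ and $g\in G$, and let $J$ be a nonempty open interval. Choose
rationals $t_1<t_2<\cdots$ in $J$ and put $u_i=\phi_{t_i,t_{i+1}}\circ g$. By
(B1) there are $f_i\in A$ with $\|Tf_i-u_i\|\le1$. The $f_i$ are uniformly
bounded and $L(z,\eta)$ is finite, so there are $i<j$ with $|f_i-f_j|<\delta$ on
$L(z,\eta)$. Choose $V\in\B$ with
$L(z,\eta)\subset V\subset\{|f_i-f_j|<\delta\}$, and put
\[
W=\bigcap_{U\in P}\{y\in F:\nu_y(U\setminus V)\le\eta\}
 =\bigcap_{U\in P}\{y\in F:\nu_y(U\cap V)>\eta\}.
\]
The two expressions agree by (b), (c) and subadditivity. Hence $W$ is clopen in
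$F$. It contains $z$ by \eqref{small}.

Put $N=(\bigcup P)\setminus V$ and $f=[f_i,N,f_j]$, and let $y\in W$. Since
$|f_i-f|<\delta$ on $\bigcup P$, condition (a) gives $d_y(f_i,f)\le1$. Since
$f=f_j$ off $N$, we have $d_y(f,f_j)\le\nu_y(N)\le|P|\eta\le1$. Thus
$d_y(f_i,f_j)\le2$, and so $|u_i(y)-u_j(y)|\le4$. But $g(y)=t_j$ would give
$u_i(y)=5$ and $u_j(y)=0$. Hence $t_j\notin g(W)$. So $F$ is thin, and
$\dim Y=0$ by Lemma~\ref{criterion}. \qed

\begin{example}
Theorems~\ref{A} and~\ref{B} do not extend to all uniformly continuous
surjections $C_p(X)\to C_p(Y)$. Let $X=\N=\{0,1,\dots\}$ and $Y=[0,1]$. Put
$Z_0=C(Y)$, and $Z_n=\{u\in C(Y):\|u\|\le2^{-n}\}$ for $n\ge1$. Each $Z_n$ is
convex and norm separable, so a polygonal path through a dense sequence gives a
$1$-Lipschitz map $\gamma_n\colon\R\to Z_n$ with dense range. Define
$Tf=\sum_n\gamma_n(f(n))$. For every $m$,
\[
\|Tf-Tf'\|\le\sum_{n\le m}|f(n)-f'(n)|+2^{1-m},
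\]
so $T\colon C_p(X)\to C_p(Y)$ is uniformly continuous. Given $u\in C(Y)$, choose
$f(0),f(1),\dots$ in turn so that $u-\sum_{i\le n}\gamma_i(f(i))\in Z_{n+1}$ for
all $n$. Then $Tf=u$. Thus $T$ is onto, although $\dim X=0$ and $\dim Y=1$.
\end{example}

\end{document}
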